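\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand\tf{\mathrm{f}}
\newcommand\tl{\mathrm{l}}
\newcommand\id{\mathrm{id}}
\newcommand\supp{\operatorname{supp}}
\newcommand\set[1]{\{#1\}}
\newcommand\at[1]{\langle #1\rangle}
\newcommand\ax[1]{\textsf{#1}}

\title{A short proof of the finite presentation\\
       of graphs of treewidth at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Doumane, Humeau, and Pous have shown that graphs of treewidth at most
  three admit a finite equational presentation. We give a short proof of
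  their theorem, for the same syntax and the same axioms.

  The original proof splits graphs from the top and classifies their small
  separators. We read a term from the bottom instead, as an order in which
  to eliminate vertices. We compare any two such orders using the reduction
  rules of Arnborg and Proskurowski, looking only at the neighbours of
  vertices of degree at most three. Two conflicts between these rules remain
  to be resolved. They are $K_{3,3}$ and the cube, each with an edge removed,
  and they are precisely the two largest axioms.
\end{abstract}

\section{Introduction}

A graph has treewidth at most $k$ when it can be assembled from single edges,
by gluing graphs together and hiding vertices, with never more than $k+1$
vertices accessible at a time~\cite{ACPS93,CE12}. Such a construction is
recorded by a term, and a graph usually has many of them.

Courcelle and Engelfriet asked whether, for fixed $k$, finitely many equations
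suffice to relate all the terms of each graph~\cite[p.~118]{CE12}.
Cosme-Ll\'opez and Pous settled the case $k=2$~\cite{CP17}, and Doczkal and
Pous then simplified the argument~\cite{DP18}. The case $k=3$ is due to
Doumane, Humeau, and Pous~\cite{DHP24}. They list finitely many axioms,
generating an equational theory $\equiv$, and prove that the graphs $g(t)$ and
$g(u)$ of two terms satisfy
\[
  g(t)\simeq g(u)\qquad\text{if and only if}\qquad t\equiv u.
\]
Recently, Kalampakas bounded the width of equational derivations for every
$k$, in a different syntax~\cite{Kal26}. There, intermediate terms may be
wider than the two terms being compared, which is not allowed here.

The proof in~\cite{DHP24} starts from the outermost operation of a term. It
decomposes graphs into prime components, develops a theory of generalised
cutvertices called anchors, and treats graphs without anchors through their
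separation pairs. The last part ends with a long case analysis, which relies on
a description of the graphs with no rooted triangle minor. Our purpose is to
prove the same theorem without any of these notions.

We start from the innermost operations, and the argument has two parts. The
first is bookkeeping. To \emph{eliminate} a vertex is to replace it, together
with its incident edges, by a single hyperedge labelled with a term. After all
inner vertices have been eliminated we are left with a term for the whole
graph, and every term arises in this way modulo the elementary axioms
(Proposition~\ref{prop:parsing}). Thus it suffices to show that the result does
not depend on the elimination order (Lemma~\ref{lem:main}).

The second part compares orders. The axioms called swap and kite
in~\cite{DHP24} let us exchange two consecutive eliminations whenever both have
degree at most three before and after the exchange (Lemma~\ref{lem:swap}).
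Exchanges do not connect all orders. In the graph on the left of
Figure~\ref{fig:axioms}, for instance, eliminating $x_1$ raises the degrees of
$y_1$ and $y_2$ to four, so that one column must be finished before the other
is started.

To see what is missing, we use the configurations with which Arnborg and
Proskurowski recognise partial 3-trees~\cite{AP86} (see also Kajitani,
Ishizuka, and Ueno~\cite{KIU86}). If there is a vertex of degree at most two,
or a vertex of degree three in a triangle, then every order can be made to
start with it (Section~\ref{sec:light}). Otherwise, every order can be made to
start with a \emph{buddy pair} or a \emph{cube triple}. Two such sets are
compatible unless one lies in the neighbourhood of the other, and in that case
a few lines produce one of the graphs of Figure~\ref{fig:axioms}
(Section~\ref{sec:cubes}). These are the graphs of the two remaining axioms.

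The idea of contracting a graph whose edges carry terms is that of Doczkal and
Pous, who used it at treewidth two~\cite{DP18}. Our laws for terms with named
sources (Lemma~\ref{lem:laws}) are familiar from variable
elimination~\cite{SS90} and from nominal graph calculi~\cite{HMS15}.
Lemmas~\ref{lem:safe} and~\ref{lem:exist} are versions of the results
of~\cite{AP86}, with the names buddy and cube as in~\cite{BKE05}. What we add
is the comparison of an arbitrary elimination order with these reductions. We
prove everything we need, except for two textbook facts recalled in the next
section.

\section{Graphs, treewidth}

Our definitions are those of~\cite{DHP24}. We fix an alphabet of
\emph{letters}, each with an arity between zero and four, and large enough to
write down the axioms of Section~\ref{sec:terms}. All lists of vertices are
without repetition.

\begin{definition}
  A \emph{graph} has a finite set of vertices, a finite set of edges, and a
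  list of vertices called its \emph{interface}. Every edge is labelled by a
  letter and attached to a list of vertices, whose length is the arity of that
  letter.
\end{definition}

The vertices of the interface are the \emph{sources}, their number is the
\emph{arity} of the graph, and the other vertices are \emph{inner}. We write
$G\simeq H$ when there are bijections between the vertices and between the
edges which preserve labels, attachments, and interfaces.

The \emph{skeleton} of a graph is the simple graph in which two vertices are
adjacent if both are sources or both are attached to a common edge. The
\emph{treewidth} of a graph is the usual treewidth of its skeleton. We use two
facts about simple graphs~\cite[Chapter~12]{Die17}:
\begin{itemize}
\item in a tree decomposition, every clique is contained in some bag;
\item deleting vertices or edges, and contracting edges, does not increase
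  treewidth.
\end{itemize}

\section{Terms and axioms}
\label{sec:terms}

\emph{Terms} are built as follows, \emph{every subterm having arity at most
four}. We describe the graph $g(t)$ of a term $t$ at the same time.
\begin{itemize}
\item A letter $a$ denotes a single edge labelled $a$ and attached to the
  interface. At each arity, $\emptyset$ denotes the graph with no edge and no
  inner vertex.
\item For $t,u$ of the same arity, $t\parallel u$ denotes the disjoint union of
  $g(t)$ and $g(u)$ with corresponding sources identified.
\item The \emph{lift} $\tl t$ appends a new isolated source to $g(t)$. The
  \emph{forget} $\tf t$ turns the last source of $g(t)$ into an inner vertex.
\item For a permutation $p$, the term $pt$ moves the $i$th source of $g(t)$ to
  position $p(i)$.
\end{itemize}
A \emph{parsing} of $G$ is a term $t$ with $g(t)\simeq G$. For an inner vertex
$x$, let $(G,x)$ be $G$ with $x$ appended to the interface. A \emph{forget
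axiom} for $(G;x,y)$ is an equation $\tf t\equiv\tf u$ where $t$ is a parsing
of $(G,x)$ and $u$ is a parsing of $(G,y)$.

We need three specific graphs. In each of them the edges have distinct labels,
while the order of the interface and of the attachments is arbitrary.
\begin{itemize}
\item The \emph{kite} has sources $s_1,s_2,s_3$, inner vertices $x,y$, and
  three ternary edges, on $\set{s_1,s_3,x}$, $\set{s_3,x,y}$, and
  $\set{s_2,s_3,y}$.
\item The \emph{cross} has sources $s,s'$, inner vertices $x_1,x_2,y_1,y_2$,
  and binary edges $sx_1$, $sx_2$, $s'y_1$, $s'y_2$, and all four $x_iy_j$.
\item The \emph{domino} has sources $s,s'$, inner vertices
  $x_1,x_2,x_3,y_1,y_2,y_3$, and binary edges $sx_1$, $sx_2$, $s'y_1$,
  $s'y_2$, and all $x_iy_j$ except $x_1y_1$ and $x_2y_2$.
\end{itemize}

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[every node/.style={inner sep=2pt},
                      src/.style={draw,minimum size=5.5mm}]
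    \node[src] (s) at (0,0) {$s$};   \node[src] (t) at (4,0) {$s'$};
    \node (x1) at (1.2,1) {$x_1$};   \node (y2) at (2.8,1) {$y_2$};
    \node (x2) at (1.2,-1) {$x_2$};  \node (y1) at (2.8,-1) {$y_1$};
    \draw (s)--(x1)--(y2)--(t)--(y1)--(x2)--(s) (x1)--(y1) (x2)--(y2);
  \end{tikzpicture}
  \hspace{2cm}
  \begin{tikzpicture}[every node/.style={inner sep=2pt},
                      src/.style={draw,minimum size=5.5mm}]
    \node[src] (s) at (0,0) {$s$};   \node[src] (t) at (4,0) {$s'$};
    \node (x1) at (1.2,1) {$x_1$};   \node (y2) at (2.8,1) {$y_2$};
    \node (y3) at (1.2,0) {$y_3$};   \node (x3) at (2.8,0) {$x_3$};
    \node (x2) at (1.2,-1) {$x_2$};  \node (y1) at (2.8,-1) {$y_1$};
    \draw (s)--(x1)--(y2)--(t)--(y1)--(x2)--(s)
          (x1)--(y3)--(x2) (y2)--(x3)--(y1) (y3)--(x3);
  \end{tikzpicture}
  \caption{The cross and the domino. Their skeletons, which also contain the
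    edge $ss'$, are $K_{3,3}$ and the cube.}
  \label{fig:axioms}
\end{figure}

\begin{definition}[The axioms of \cite{DHP24}]
  Let $\equiv$ be the least congruence on terms which is closed under
  substituting terms for letters and contains the equations below, at all
  arities for which both sides are terms. Here $p,q$ are permutations,
  $\dot p$ is $p$ with an additional last fixed point, and $r$ transposes the
  last two positions.
  \begin{itemize}
  \item[\ax{A1}] $a\parallel(b\parallel c)\equiv(a\parallel b)\parallel c$,
    \quad $a\parallel b\equiv b\parallel a$,
    \quad $a\parallel\emptyset\equiv a$;
  \item[\ax{A2}] $pqa\equiv(p\circ q)a$, \quad $\id\,a\equiv a$;
  \item[\ax{A3}] $p(a\parallel b)\equiv pa\parallel pb$,
    \quad $p\emptyset\equiv\emptyset$;
  \item[\ax{A4}] $\tl(a\parallel b)\equiv\tl a\parallel\tl b$,
    \quad $\tl\emptyset\equiv\emptyset$;
  \item[\ax{A5}] $p\tf a\equiv\tf\dot pa$, \quad $\tl pa\equiv\dot p\tl a$;
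  \item[\ax{A6}] $\tl\tf a\equiv\tf r\tl a$,
    \quad $\tl\tl a\equiv r\tl\tl a$;
  \item[\ax{A7}] $\tf a\parallel b\equiv\tf(a\parallel\tl b)$;
  \item[\ax{FS}] $\tf\tf a\equiv\tf\tf ra$;
  \item[\ax{FK}] a forget axiom for $(\text{kite};x,y)$;
  \item[\ax{FX}] a forget axiom for $(\text{cross};x_1,y_2)$;
  \item[\ax{FD}] a forget axiom for $(\text{domino};x_1,y_2)$.
  \end{itemize}
\end{definition}

This is a finite list. Our proof applies to every choice of parsings in the
last three items.

\begin{theorem}[Doumane, Humeau, and Pous]
  \label{thm:main}
  A graph has a parsing iff it has treewidth at most three. Two terms $t,u$
  satisfy $g(t)\simeq g(u)$ iff $t\equiv u$.
\end{theorem}

Soundness, the implication from $t\equiv u$ to $g(t)\simeq g(u)$, is immediate.
The two sides of each axiom denote isomorphic graphs, and isomorphism is
preserved by the operations and by replacing edges with graphs.

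\section{Pieces}

We first use \ax{A1-7} and \ax{FS} to dispose of lifts and permutations, by
giving names to the sources. Write $[n]$ for $\set{1,\dots,n}$. For a term $t$
of arity $m$ and an injection $\iota\colon[m]\to[n]$ with $n\le4$, put
$\iota t=p\,\tl^{n-m}t$, where $p$ is a permutation of $[n]$ extending $\iota$.
Let $\dot\iota$ extend $\iota$ by $m+1\mapsto n+1$.

\begin{lemma}
  \label{lem:inj}
  Modulo $\equiv$, the term $\iota t$ does not depend on $p$, and
  \begin{enumerate}
  \item $\kappa(\iota t)\equiv(\kappa\circ\iota)t$;
  \item $\iota(t\parallel u)\equiv\iota t\parallel\iota u$ and
    $\iota\emptyset\equiv\emptyset$;
  \item $\iota\tf t\equiv\tf\dot\iota t$, provided that $n\le3$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Two choices of $p$ differ on the right by a product of transpositions
  $(j\;j{+}1)$ with $m<j<n$. Each of them is absorbed by the lifts, since
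  \ax{A5} and \ax{A6} give
  \[
    (j\;j{+}1)\,\tl^{n-m}t\equiv\tl^{n-j-1}\,r\,\tl\tl\,\tl^{j-m-1}t
    \equiv\tl^{n-m}t.
  \]
  The first item follows by moving permutations outside of lifts (\ax{A5}) and
  composing them (\ax{A2}). The second follows from \ax{A3} and \ax{A4}. By
  the first item, it suffices to prove the third for permutations, where it is
  \ax{A5}, and for the inclusion of $[m]$ in $[m+1]$, where it is \ax{A6}.
\end{proof}

\begin{definition}
  A \emph{piece} $P=t\at{\vec x}$ is a term $t$ together with a list $\vec x$
  of vertices, one for each source. The set of these vertices is its
  \emph{support} $\supp P$, and we say that $P$ \emph{contains} them. If
  $\vec z$ is a list of at most four vertices including the support, we put
  $P_{\vec z}=\iota t$, where $x_i=z_{\iota(i)}$. We identify two pieces $P,Q$
  when they have the same support and $P_{\vec z}\equiv Q_{\vec z}$ for an
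  enumeration $\vec z$ of it.
\end{definition}

By Lemma~\ref{lem:inj}(1), the choice of this enumeration is irrelevant, and
identified pieces satisfy $P_{\vec z}\equiv Q_{\vec z}$ for longer lists as
well. We define three operations on pieces: $\emptyset_X$, with support $X$;
$P\parallel Q$, with support $\supp P\cup\supp Q$; and $\tf_xP$ for
$x\in\supp P$, with support $\supp P\setminus\set x$. They are defined only when
the resulting support has at most four vertices. For an enumeration $\vec z$ of
that support, they are given by
\begin{equation}
  \label{eq:ops}
  (\emptyset_X)_{\vec z}\equiv\emptyset,\qquad
  (P\parallel Q)_{\vec z}\equiv P_{\vec z}\parallel Q_{\vec z},\qquad
  (\tf_xP)_{\vec z}\equiv\tf(P_{\vec zx}).
\end{equation}
By Lemma~\ref{lem:inj}, the enumeration is again irrelevant, and
\eqref{eq:ops} remains true for longer lists $\vec z$. In the last equation,
such a list must avoid $x$ and have length at most three.

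\begin{lemma}
  \label{lem:laws}
  The following laws hold whenever both sides are defined.
  \begin{itemize}
  \item[\ax{P1}] The operation $\parallel$ is associative and commutative,
    $\emptyset_X\parallel\emptyset_Y=\emptyset_{X\cup Y}$, and
    $P\parallel\emptyset_X=P$ if $X\subseteq\supp P$.
  \item[\ax{P2}] $\tf_xP\parallel Q=\tf_x(P\parallel Q)$ if $x\notin\supp Q$.
  \item[\ax{P3}] $\tf_x\tf_yP=\tf_y\tf_xP$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Enumerate the common support of the two sides as $\vec z$ and
  apply~\eqref{eq:ops}. Then \ax{P1} is \ax{A1}. Law \ax{P2} is \ax{A7},
  because $Q_{\vec zx}\equiv\tl(Q_{\vec z})$. Law \ax{P3} is \ax{FS}, because
  $P_{\vec zyx}\equiv r(P_{\vec zxy})$.
\end{proof}

From now on we use \ax{P1} silently.

\section{Schedules}
\label{sec:schedules}

\begin{definition}
  A \emph{network} $M$ has a finite set of vertices, a set $S$ of at most four
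  of them called \emph{sources}, and a finite multiset of pieces supported by
  its vertices. In its \emph{skeleton}, two vertices are adjacent if both are
  sources or some piece contains both.
\end{definition}

A graph of arity at most four gives a network with the same skeleton: an edge
labelled $a$ and attached to $\vec x$ gives the piece $a\at{\vec x}$.
Neighbours, degrees, and triangles always refer to the skeleton. We write
$N(x)$ for the set of neighbours of $x$, and $N[x]$ for $N(x)\cup\set x$.

Let $x$ be an inner vertex of degree at most three. \emph{Eliminating} $x$
gives the network $M/x$ in which $x$ is removed, and the pieces
$P_1,\dots,P_m$ containing it are replaced by
\[
  \tf_x(\emptyset_{\set x}\parallel P_1\parallel\dots\parallel P_m).
\]
This piece has support $N(x)$. Thus the effect on the skeleton is to delete $x$
and make $N(x)$ a clique; only the neighbours of $x$ have their neighbourhoods
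changed. Note that the operation involves no other pieces than those
containing $x$.

\begin{definition}
  A \emph{schedule} of $M$ is an ordering of its inner vertices in which they
  can be eliminated, each having degree at most three when its turn comes. Its
  \emph{value} is the parallel composition of $\emptyset_S$ and all pieces left
  at the end.
\end{definition}

The first proposition is the classical description of treewidth by elimination
orderings.

\begin{proposition}
  \label{prop:tw}
  A network has a schedule iff its skeleton has treewidth at most three.
\end{proposition}
\begin{proof}
  We use induction on the number of inner vertices; both sides hold if there is
  none. If a schedule starts with $x$, take a decomposition of width at most
  three for $M/x$, and attach the bag $N[x]$ to a bag containing the clique
  $N(x)$.

  Conversely, root a decomposition of width at most three at a bag containing
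  $S$. Choose an inner vertex $x$ whose topmost bag $B$ is as deep as possible.
  A neighbour of $x$ occurs in a bag at or below $B$, and its own topmost bag is
  not deeper than $B$, so it belongs to $B$. Hence $x$ has degree at most three,
  and deleting it from all bags gives a decomposition for $M/x$.
\end{proof}

\begin{proposition}
  \label{prop:parsing}
  Let $t$ be a parsing of a graph $G$ with interface $\vec s$. Then
  $t\at{\vec s}$ is the value of a schedule of $G$. If $t=\tf u$ for a parsing
  $u$ of $(G,x)$, the schedule may be chosen to end with $x$.
\end{proposition}
\begin{proof}
  By induction on $t$. Letters and $\emptyset$ have the empty schedule. For a
  permutation or a lift, keep the schedule of the subterm: the value is
  respectively unchanged, or composed with $\emptyset_S$. For a parallel
  composition, concatenate the two schedules. No piece contains inner vertices
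  from both sides, so the value is the parallel composition of the two values.

  Finally, let $t=\tf u$ with $u$ a parsing of $(G,x)$, and perform in $G$ the
  schedule obtained for $u$. Only $S$ and $x$ remain, and $|S|\le3$, so we can
  eliminate $x$. Just before doing so, let $P$ be the composition of
  $\emptyset_{\set x}$ and the pieces containing $x$, and let $Q$ be that of
  $\emptyset_S$ and the other pieces. Then $P\parallel Q=u\at{\vec sx}$, and by
  \ax{P2} the value is
  $\tf_xP\parallel Q=\tf_x(P\parallel Q)=t\at{\vec s}$.
\end{proof}

A \emph{merge} of $M$ is a network obtained by replacing some pieces
$P_1,\dots,P_m$ ($m\ge0$) with
$\emptyset_X\parallel P_1\parallel\dots\parallel P_m$, where $X$ is a set of at
most four vertices of $M$ including their supports.

\begin{lemma}[Merging]
  \label{lem:merge}
  Every schedule of a merge $M'$ of $M$ is a schedule of $M$, with the same
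  value.
\end{lemma}
\begin{proof}
  This is clear for the empty schedule. Otherwise let $x$ be the first vertex.
  Its degree in $M$ is at most its degree in $M'$, so by induction it suffices
  to show that $M'/x$ is a merge of $M/x$. This is obvious if $x\notin X$. If
  $x\in X$, let $\tf_xP$ be the new piece of $M/x$, and let $Q$ be the
  composition of $\emptyset_{X\setminus\set x}$ and those $P_i$ which do not
  contain $x$. The new piece of $M'/x$ is $\tf_x(P\parallel Q)$, which equals
  $\tf_xP\parallel Q$ by \ax{P2}.
\end{proof}

We now translate the three forget axioms. An \emph{instance} of a graph $H$ is
a network obtained from $H$ by renaming its vertices and replacing each piece
with an arbitrary piece of the same support.

\begin{lemma}
  \label{lem:axioms}
  Let $(H;x,y)$ be the triple of \ax{FK}, \ax{FX}, or \ax{FD}. Then $H$ has a
  schedule ending with $x$ and a schedule ending with $y$ whose values agree in
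  every instance of $H$.
\end{lemma}
\begin{proof}
  Proposition~\ref{prop:parsing}, applied to the two sides of the axiom, gives
  two such schedules whose values agree in $H$. As the labels of $H$ are
  distinct, any instance is obtained, up to renaming, by substituting terms for
  letters. Substitutions preserve $\equiv$, so they act on pieces, and they
  commute with the operations~\eqref{eq:ops}. The values therefore agree in the
  instance too.
\end{proof}

\begin{lemma}[Exchange]
  \label{lem:swap}
  If $xy\tau$ is a schedule of $M$ and $y$ has degree at most three in $M$, then
  $yx\tau$ is a schedule of $M$ with the same value.
\end{lemma}
\begin{proof}
  We show that $M/y/x$ is defined and equals $M/x/y$. If $x$ and $y$ are not
  adjacent, the two eliminations involve different pieces and there is nothing
  to do.

  Otherwise let $T=N[x]\cup N[y]$. The degree of $x$ in $M/y$ is $|T|-2$, as is
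  that of $y$ in $M/x$. So $|T|\le5$ and $M/y/x$ is defined. Let $Q$ be the
  composition of the pieces containing both $x$ and $y$. Let $P$ be that of
  $\emptyset_{\set x}$ and the other pieces containing $x$, and define $R$
  likewise for $y$. We have to prove
  \begin{equation}
    \label{eq:swap}
    \tf_y\big(\tf_x(P\parallel Q)\parallel R\big)
    =\tf_x\big(P\parallel\tf_y(Q\parallel R)\big).
  \end{equation}
  If $|T|\le4$, both sides equal $\tf_x\tf_y(P\parallel Q\parallel R)$ by
  \ax{P2} and \ax{P3}.

  If $|T|=5$, then neither $N[x]$ nor $N[y]$ is all of $T$. Thus
  $T=\set{x,y,s_1,s_2,s_3}$ with $s_1\notin N[y]$ and $s_2\notin N[x]$. Compose
  each of $P,Q,R$ with $\emptyset_{\set{s_3}}$. By \ax{P2} this changes neither
  side of~\eqref{eq:swap}, since $s_3$ already belongs to the support of both.
  The supports of $P,Q,R$ are now $\set{s_1,s_3,x}$, $\set{s_3,x,y}$, and
  $\set{s_2,s_3,y}$. These pieces form an instance of the kite,
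  and~\eqref{eq:swap} equates the values of its only two schedules. It holds by
  Lemma~\ref{lem:axioms}.
\end{proof}

\section{Outline of the completeness proof}

Everything rests on the following statement.

\begin{lemma}[Independence of the schedule]
  \label{lem:main}
  All schedules of a network have the same value.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  A graph with a parsing has treewidth at most three by
  Propositions~\ref{prop:parsing} and~\ref{prop:tw}. Conversely, a graph $G$ of
  treewidth at most three has arity at most four and has a schedule. Expand each
  piece of a network into the graph of its term, which is legitimate by
  soundness. Initially this yields $G$, and eliminations do not change the
  result. So the value of the schedule provides a parsing of $G$.

  Now let $t,u$ be parsings of a graph with interface $\vec s$. The pieces
  $t\at{\vec s}$ and $u\at{\vec s}$ are values of schedules by
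  Proposition~\ref{prop:parsing}. They are equal by Lemma~\ref{lem:main}, which
  means that $t\equiv u$.
\end{proof}

It remains to prove Lemma~\ref{lem:main}. Call a vertex a \emph{starter} of a
network if some schedule begins with it. The reduction rules of~\cite{AP86}
provide starters that can be recognised locally.

\begin{definition}
  A \emph{safe set} is a set of inner vertices of one of the following kinds.
  \begin{itemize}
  \item A singleton $\set x$ where $x$ is \emph{light}: it has degree at most
    two, or it has degree three and lies in a triangle.
  \item A \emph{buddy pair}: two vertices of degree three with the same
    neighbours.
  \item A \emph{cube triple} $\set{x_1,x_2,x_3}$: there are four further
    vertices $h,z_1,z_2,z_3$, with $h$ inner, such that
    \[
      N(h)=\set{x_1,x_2,x_3}\qquad\text{and}\qquad
      N(x_i)=\set h\cup\set{z_j : j\ne i}.
    \]
    We call $h$ the \emph{hub}. It is the only vertex adjacent to all three
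    $x_i$.
  \end{itemize}
\end{definition}

\begin{lemma}
  \label{lem:safe}
  In a network with a schedule, every member of a safe set is a starter.
\end{lemma}
\begin{proof}
  The members are pairwise non-adjacent and have degree at most three, so they
  can be eliminated in any order. By Proposition~\ref{prop:tw}, it suffices to
  see that the resulting skeleton is a minor of the original one. An isolated
  vertex is deleted. Any other light vertex is contracted into a neighbour,
  chosen outside its triangle if the degree is three. Two buddies are contracted
  into two different neighbours. In a cube triple, contract $x_1,x_2,x_3$ into
  $z_2,z_3,z_1$ respectively; this produces all six edges on
  $\set{h,z_1,z_2,z_3}$.
\end{proof}

We prove Lemma~\ref{lem:main} by induction on the number of inner vertices. It
is trivial when there is no inner vertex or no schedule.

\begin{convention}
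  From here on, $M$ is a network with a schedule and at least one inner vertex,
  and Lemma~\ref{lem:main} holds for networks with fewer inner vertices. In
  particular it holds for $M/x$, for each starter $x$ of $M$. Thus all schedules
  of $M$ beginning with $x$ have the same value, which we denote by $[x]$.
\end{convention}

We have to show that $[x]$ does not depend on $x$. The next lemma restates
Lemma~\ref{lem:swap} in this notation.

\begin{lemma}
  \label{lem:step}
  Let $y$ be a starter of $M$, and let $x$ be a starter of $M/y$ whose degree in
  $M$ is at most three. Then $x$ is a starter of $M$ and $[x]=[y]$.\qed
\end{lemma}

We distinguish two cases, according to whether $M$ has a light vertex
(Proposition~\ref{prop:light}) or not (Proposition~\ref{prop:nolight}).

\section{Light vertices}
\label{sec:light}

A light vertex stays light when another vertex is eliminated, with at most one
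exception.

\begin{lemma}
  \label{lem:light}
  Let $x$ be light, and let $y\ne x$ be a starter such that $x$ is not light in
  $M/y$. Then $N(x)=\set{y,x_1,x_2}$ and $N(y)=\set{x,y_1,y_2}$ for four
  distinct vertices $x_1,x_2,y_1,y_2$. For a given $x$ there is at most one such
  $y$.
\end{lemma}
\begin{proof}
  The vertex $y$ is adjacent to $x$, since otherwise $x$ would keep its
  neighbours and its triangles. Put $A=N(x)\setminus\set y$ and
  $B=N(y)\setminus\set x$. Each has at most two elements, and $A\cup B$ is the
  neighbourhood of $x$ in $M/y$, so it has three or four.

  Suppose that it has three. Two vertices of $B$ would form a triangle with $x$
  in $M/y$, so $|B|=1$, $|A|=2$, and $A\cap B=\emptyset$. Then $x$ has degree
  three in $M$, hence lies in a triangle. This triangle avoids $y$ because
  $A\cap B=\emptyset$. It survives in $M/y$, a contradiction.

  So $A$ and $B$ are disjoint pairs, as claimed. The triangle through $x$ again
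  avoids $y$, so $y$ is determined as the only neighbour of $x$ which lies in no
  triangle with $x$.
\end{proof}

\begin{proposition}
  \label{prop:light}
  If $M$ has a light vertex, all its schedules have the same value.
\end{proposition}
\begin{proof}
  Let $x$ be light. It is a starter by Lemma~\ref{lem:safe}, and we show that
  $[y]=[x]$ for every other starter $y$. If $x$ is light in $M/y$, this follows
  from Lemmas~\ref{lem:safe} and~\ref{lem:step}.

  Otherwise $y$ is the exceptional vertex of Lemma~\ref{lem:light}. Let $z$ be a
  starter of $M/y$. We have $z\ne x$, since $x$ has degree four in $M/y$.
  Eliminating $y$ does not lower the degree of $z$: either its neighbours are
  unchanged, or $z\in\set{y_1,y_2}$, and then it loses $y$ but gains $x$. Thus
  $z$ has degree at most three in $M$, and $[y]=[z]$ by Lemma~\ref{lem:step}. As
  $z$ is not the exceptional vertex, $[z]=[x]$ by the first case.
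\end{proof}

\section{Buddies and cubes}
\label{sec:cubes}

An inner vertex is \emph{early} in a schedule if none of its neighbours in the
initial network is eliminated before it. Such a vertex keeps the same
neighbours until its turn comes, so its degree is at most three throughout.
Repeated use of Lemma~\ref{lem:swap} moves it to the front. Hence:
\begin{equation}
  \label{eq:early}
  \text{a schedule of $M$ in which $x$ is early has value $[x]$.}
\end{equation}

\begin{lemma}
  \label{lem:exist}
  In any network without light vertices, every non-empty schedule has a buddy
  pair or a cube triple consisting of early vertices.
\end{lemma}
\begin{proof}
  Early vertices have degree exactly three, lie in no triangle, and are pairwise
  non-adjacent. The last vertex of the schedule is not early, as its three
  neighbours would be sources and hence pairwise adjacent.

  Let $h$ be the first vertex which is not early. Let $X$ be the non-empty set
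  of its neighbours which precede it; they are all early. Let $Z$ be the
  neighbourhood of $h$ at the time it is eliminated, so that $|Z|\le3$.

  For $x\in X$, put $Z_x=N(x)\setminus\set h$. The two vertices of $Z_x$ are
  adjacent to $x$, so they are not early and do not precede $h$. They become
  adjacent to $h$ when $x$ is eliminated, whence $Z_x\subseteq Z$. They are not
  adjacent to $h$ initially, since $x$ lies in no triangle. The neighbours of
  $h$ outside $X$ also belong to $Z$, and therefore
  \[
    N(h)\subseteq X\cup\Big(Z\setminus\bigcup_{x\in X}Z_x\Big).
  \]
  If two of the sets $Z_x$ coincide, we have a buddy pair. Otherwise they are
  distinct pairs in $Z$, so $|X|\le3$, and they cover $Z$ as soon as $|X|\ge2$.
  Both $|X|=1$ and $|X|=2$ would give $h$ degree at most two. Thus $|X|=3$ and
  $N(h)=X$, and $X$ is a cube triple with hub $h$.
\end{proof}

Let $H$ be the cross or the domino. We say that $H$ \emph{occurs} in $M$ if its
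vertices can be identified with distinct vertices of $M$, in such a way that
each inner vertex of $H$ is inner in $M$ and has the same neighbours in both.
The next lemma is the only place where \ax{FX} and \ax{FD} are needed.

\begin{lemma}
  \label{lem:jump}
  Suppose that $M$ has no light vertex and that the cross or the domino occurs
  in $M$. Then its vertices $x_i,y_j$ are starters of $M$, and $[x_i]=[y_j]$ for
  all $i,j$.
\end{lemma}
\begin{proof}
  Let $H$ be the graph in question and $U$ its set of inner vertices. The
  skeleton of $H$ is cubic and has no triangle. Its only safe sets are the set
  of all $x_i$ and the set of all $y_j$: these are the buddy pairs of the cross,
  and the cube triples of the domino, with hubs $y_3$ and $x_3$. Let $\rho$ and
  $\rho'$ be the schedules of $H$ given by Lemma~\ref{lem:axioms}, ending with
  $y_2$ and $x_1$ respectively. These last vertices are not early. By
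  Lemma~\ref{lem:exist}, all $x_i$ are early in $\rho$, and all $y_j$ are early
  in $\rho'$.

  No vertex of $U$ lies in a triangle of $M$, so the pieces meeting $U$ contain
  at most two vertices each. Merge them so as to leave exactly one piece for
  each edge of $H$. This preserves the skeleton, hence the schedules, and by
  Lemma~\ref{lem:merge} it preserves their values. These pieces now form an
  instance of $H$, in which $\rho$ and $\rho'$ have a common value $P$, with
  support $\set{s,s'}$.

  Let $M'$ be obtained by removing $U$ and replacing these pieces with $P$. Its
  skeleton results from that of $M$ by contracting $U$ into $s$, so $M'$ has a
  schedule $\tau$ by Proposition~\ref{prop:tw}. Whether we perform $\rho$ or
  $\rho'$ in $M$, we reach a network of which $M'$ is a merge. By
  Lemma~\ref{lem:merge}, $\rho\tau$ and $\rho'\tau$ are schedules of $M$ with
  the same value. The $x_i$ are early in the former and the $y_j$ in the latter,
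  and we conclude by~\eqref{eq:early}.
\end{proof}

\begin{proposition}
  \label{prop:nolight}
  If $M$ has no light vertex, all its schedules have the same value.
\end{proposition}
\begin{proof}
  Suppose that two schedules have different values. Lemma~\ref{lem:exist} gives
  safe sets $X$ and $Y$ of early vertices for them, say with
  $2\le|X|\le|Y|\le3$. By~\eqref{eq:early}, we have $[x]\ne[y]$ for all $x\in X$
  and $y\in Y$. In particular, $X$ and $Y$ are disjoint.

  \emph{Every $y\in Y$ has a neighbour in $X$.} Indeed, otherwise eliminating
  $y$ changes neither the neighbourhoods of the members of $X$, nor that of its
  hub if it has one. Then $X$ is safe in $M/y$, and Lemmas~\ref{lem:safe}
  and~\ref{lem:step} give $[x]=[y]$ for $x\in X$.

  Recall that no inner vertex of degree three lies in a triangle. There are
  three cases.
  \begin{itemize}
  \item \emph{Two buddy pairs.} The vertices of $X$ have neighbourhood
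    $Y\cup\set s$ for some $s$, and those of $Y$ have neighbourhood
    $X\cup\set{s'}$ for some $s'$. We have $s\ne s'$, as there would be a
    triangle otherwise. This is an occurrence of the cross, contradicting
    Lemma~\ref{lem:jump}.
  \item \emph{A buddy pair $X$ and a cube triple $Y$.} Both vertices of $X$ are
    adjacent to all of $Y$. This is impossible, since only the hub of $Y$ has
    that property.
  \item \emph{Two cube triples.} Write $X=\set{x_1,x_2,x_3}$, with $h$ and
    $z_1,z_2,z_3$ as in the definition. Since $Y\subseteq\set{h,z_1,z_2,z_3}$,
    we may renumber so that $z_1,z_2\in Y$. As members of a cube triple, $z_1$
    and $z_2$ are inner, have degree three, and have two common neighbours. Only
    one of these, $x_3$, belongs to $X$. Calling the other one $s'$, we get
    \[
      N(z_1)=\set{x_2,x_3,s'}\qquad\text{and}\qquad
      N(z_2)=\set{x_1,x_3,s'}.
    \]
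    We have $s'\ne h$ because $N(h)=X$, and $s'\ne z_3$ because $x_2$ lies in no
    triangle. Taking $(y_1,y_2,y_3,s)=(z_1,z_2,h,z_3)$ thus gives an occurrence
    of the domino. Lemma~\ref{lem:jump} yields $[x_1]=[z_1]$, a contradiction.
    \qedhere
  \end{itemize}
\end{proof}

Propositions~\ref{prop:light} and~\ref{prop:nolight} complete the induction for
Lemma~\ref{lem:main}, and with it the proof of Theorem~\ref{thm:main}.

\section{Conclusion and future work}

We have reproved the theorem of~\cite{DHP24} by comparing elimination orders.
Each group of axioms has a single task: \ax{A1-7} turn terms into schedules,
\ax{FS} and \ax{FK} exchange consecutive eliminations, \ax{FX} resolves the
conflict between two buddy pairs, and \ax{FD} the conflict between two cube
triples.

The translation into schedules and the exchange lemma do not depend on the
bound three. For a bound $k>3$, one replaces the source $s_3$ of the kite by
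$k-2$ sources, as already suggested in~\cite{DHP24}. What is specific is the
short list of safe sets. Sanders has given reductions for treewidth
four~\cite{San96}, but they are considerably more involved, and we do not know
whether finitely many equations resolve their conflicts.

\end{document}
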